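\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\renewcommand\labelenumi{(\theenumi)}

\newcommand\la\lambda
\newcommand\si\sigma
\newcommand\ka\kappa
\newcommand\vn\varnothing
\newcommand\ls\leqslant
\newcommand\gs\geqslant
\newcommand\hk{\operatorname{hk}}
\newcommand\F{\mathcal F}
\newcommand\V{\mathcal V}
\newcommand\B{\mathcal B}
\newcommand\cS{\mathcal S}
\newcommand\f{\mathrm f}
\newcommand\e{\mathrm e}
\newcommand\cf{\check{\mathrm f}}
\newcommand\G{\mathrm G}
\newcommand\cG{\check{\mathrm G}}

\title{The exact range of the comparison between\\Fock spaces in types $A^{(1)}$ and $A^{(2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

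\begin{document}
\maketitle

\begin{abstract}
Fayers proved that certain canonical basis vectors in the level-$1$ Fock space of type $A^{(2)}_{2n}$ are obtained from canonical basis vectors of type $A^{(1)}_n$ by means of inverse Kostka polynomials, provided that their labels are ``super-separated''. We replace this hypothesis with an explicit condition which is both necessary and sufficient. We also give a closed formula for these vectors in terms of the canonical basis of type $A^{(1)}_{n-1}$, with no Rouquier assumption on the weight space.
\end{abstract}

\tableofcontents

\section{Introduction}

The decomposition numbers of the double covers of the symmetric groups in odd characteristic $h=2n+1$ are unknown in general. Much of what is expected of them comes from the canonical basis of the level-$1$ Fock space of type $A^{(2)}_{2n}$, which Leclerc and Thibon \cite{lt2} brought into the subject. This basis is far less well understood than its counterpart in type $A^{(1)}$, whose coefficients are parabolic Kazhdan--Lusztig polynomials and compute decomposition numbers of quantum general linear groups \cite{vv}.

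Fayers \cite{fay} found a bridge between the two types. Consider a restricted $h$-strict partition $\beta$ whose parts are all congruent to elements of $\{0,1,\dots,n\}$ modulo $h$. The parts divisible by $h$ form a partition $h\pi$, and the other $l$ parts encode a partition $\la$ on an abacus with $n$ runners. Fayers showed that if
\begin{equation}\label{old}
l\gs n|\pi|+\ell(\la),
\end{equation}
then a change of basis given by Kostka polynomials turns the canonical basis vector labelled by $\beta$ into a canonical basis vector of type $A^{(1)}_n$. From this he deduced a formula for the weight spaces corresponding to RoCK blocks, which he used with Kleshchev and Morotti \cite{fkm} to find the decomposition numbers of those blocks in abelian defect. We know of no later weakening of (\ref{old}).

In this paper we determine exactly when the comparison is valid (Theorem~\ref{main}). If $\pi$ has at most one non-zero part, it is always valid. Otherwise it is valid if and only if $\la$ is $n$-restricted and
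\begin{equation}\label{new}
l\gs
\begin{cases}
n|\pi|+\ell(\la)&\text{if }\pi_2=1,\\
n(\pi_1+\pi_2+\pi'_1-2)+(n-1)(\pi'_2-2)+\ell\big(\la^{[\pi'_2-2]}\big)&\text{if }\pi_2\gs2.
\end{cases}
\end{equation}
Here $\la^{[i]}\subseteq\la$ is the result of $i$ steps of Xu's algorithm for the Mullineux map. So only the first two rows and the first two columns of $\pi$ matter, and $|\pi|$ can grow quadratically with $l$. In particular, the comparison cannot hold without a hypothesis. We allow the residues $1,\dots,n$ to be replaced by any choice of one residue from each pair $\{i,h-i\}$. Our second result (Theorem~\ref{formula}) is a closed formula for every canonical basis coefficient whose two labels satisfy the weak condition $l\gs n\pi_1+\ell(\la)$.

To prove these results we first compute the canonical basis vector for large $l$, and find the greatest length of a partition occurring in it. This comes down to finding the longest first row of a Weyl module with a given composition factor. We then lower $l$ one step at a time. Applying the runner swaps of Scopes \cite{sco} to individual partitions in this way is a known method for going beyond Rouquier blocks in type $A^{(1)}$; see \cite{jlm,tan}. To show that the comparison fails for \emph{every} smaller $l$, we use the $q$-bosons of \cite{kms,kmpy}. They impose a linear relation on the canonical basis in each type, and positivity in type $A^{(1)}$ makes the two relations incompatible.

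\section{Background}

In this section we fix notation and state the results that we quote. Throughout the paper $n\gs1$ is an integer, $q$ is an indeterminate, and
\[
m=n+1,\qquad h=2n+1,\qquad v=q^2,\qquad t=-q^2.
\]

\subsection{Partitions}

We write $\ell(\la)$ for the length of a partition $\la$, $\la'$ for its conjugate and $\trianglerighteq$ for the dominance order. Partitions are added part by part. A \emph{hook} is a partition $(a,1^j)$ with $a\gs1$. For $\pi\neq\vn$ we put $\hk(\pi)=\pi_1+\ell(\pi)-1$, and let $\pi^\circ$ be the partition left when the first row and first column of $\pi$ are deleted. We set $\hk(\vn)=0$ and $\vn^\circ=\vn$.

The \emph{beta-set} $\B_s(\la)$ is $\{\la_i+s-i\mid i\gs1\}\subset\mathbb Z$. We picture its elements as beads on an abacus with $e$ runners, where position $ae+i$ (with $a\in\mathbb Z$ and $0\ls i<e$) lies in row $a$ on runner $i$. A partition is \emph{$e$-restricted} if consecutive parts differ by less than $e$. We write $w(\mu)$ for the $n$-weight of $\mu$.

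Let $\la\mapsto\la^*$ be the Mullineux involution on $n$-restricted partitions. We use Xu's algorithm \cite{xu} in the form given in \cite[\S6]{bk}; this is a combinatorial statement, for which $n$ need not be prime. Put $x_i=0$ for $i>\ell(\la)$. For $i=\ell(\la),\dots,1$ in turn, put $x_i=0$ if $n$ divides $\la_i+x_{i+1}+x_{i+2}+\cdots$, and $x_i=1$ otherwise. Then $\la^{[1]}=(\la_1-x_1,\la_2-x_2,\dots)$ is an $n$-restricted partition, and
\[
\la^*_1=x_1+x_2+\cdots,\qquad(\la^*_2,\la^*_3,\dots)=(\la^{[1]})^*.
\]
Define $\la^{[0]}=\la$ and $\la^{[i+1]}=(\la^{[i]})^{[1]}$. When $n=1$ the only $n$-restricted partition is $\vn$, and $w(\mu)=|\mu|$.

\begin{lemma}\label{xulem}
Suppose $\la$ is $n$-restricted, and let $\hat\la$ be obtained by deleting its first column. Then $\ell(\la)-(n-1)\ls\ell(\la^{[1]})\ls\ell(\la)$ and $\hat\la^*_1\ls\la^*_1+1$.
\end{lemma}

\begin{proof}
At most $n-1$ of the indices with $\la_i=1$ have $x_i=1$, which gives the first statement. Let $\phi_i(y)=y$ if $n\mid\la_i+y$, and $\phi_i(y)=y+1$ otherwise. The composite $\phi=\phi_1\circ\dots\circ\phi_{\ell(\la)}$ is weakly increasing on $\mathbb Z$, so $\hat\la_1^*-1=\phi(-1)\ls\phi(0)=\la_1^*$.
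\end{proof}

For $n$-restricted $\la$ define $J_\la(\vn)=\ell(\la)$, and
\[
J_\la(\nu)=n\nu_1+(n-1)(k-1)+\ell(\la^{[k-1]})\qquad\text{when }\ell(\nu)=k\gs1.
\]
Adding one node at a time and using Lemma~\ref{xulem}, we find that
\begin{equation}\label{step}
0\ls J_\la(\nu)-J_\la(\tau)\ls n(|\nu|-|\tau|)\qquad\text{whenever }\tau\subseteq\nu.
\end{equation}

\subsection{Symmetric functions}

Our reference is \cite{macd}. We write $s_\si$ for Schur functions, $p_j$ for power sums and $c^\pi_{\si\nu}$ for Littlewood--Richardson coefficients. The form $\langle\,,\rangle$ makes the Schur functions orthonormal, and $f^\perp$ is the adjoint of multiplication by $f$. The Hall--Littlewood functions $P_\rho$ with parameter $t$ satisfy
\[
s_\si=\sum_\rho K_{\si\rho}(t)P_\rho,\qquad P_\rho=\sum_\si K^{-1}_{\rho\si}(t)s_\si.
\]
Both matrices are unitriangular for the dominance order and congruent to the identity modulo $t$. For $a\gs1$ we have, by \cite[III.2, III.3]{macd},
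\begin{equation}\label{hl}
P_{(a)}=\sum_{j=0}^{a-1}v^js_{(a-j,1^j)},\qquad p_1P_{(a)}=P_{(a+1)}+(1+\delta_{a1}t)P_{(a,1)}.
\end{equation}

\begin{lemma}\label{kostka}
If $K^{-1}_{\rho\si}(t)\neq0$, then $\rho_1\ls\hk(\si)$.
\end{lemma}

\begin{proof}
Assume $\si\neq\vn$ and work in $k=\ell(\si)\gs\ell(\rho)$ variables. Up to a scalar, $P_\rho$ is the antisymmetrisation of $x^\rho\prod_{i<j}(x_i-tx_j)$ divided by the Vandermonde determinant. Every monomial in this product has degree at least $\rho_1$ in $x_1$. Hence $\si_1+k-1\gs\rho_1$.
\end{proof}

\subsection{The Fock space in type $A^{(1)}$}

For $e\gs2$ let $\F_e$ be the level-$1$ Fock space for $U_v(A^{(1)}_{e-1})$, with the partitions as a basis, and let $\V_e$ be the submodule generated by $\vn$. We follow the conventions of \cite[\S2]{fay}. A \emph{term} of a vector is a partition with non-zero coefficient in it.

Once beta-sets have been chosen, we write $\f_i$ for the Chevalley generator which moves a bead on runner $i$ forward by one position, and $\e_i$ for its partner. If $\mu$ is obtained from $\la$ by $r$ such moves, its coefficient in $\f_i^{(r)}\la$ is $v^E$, where
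\begin{equation}\label{exponent}
E=\sum_{\mathfrak n\in\mu\setminus\la}\big(\#\{\text{addable nodes of $\mu$ left of }\mathfrak n\}-\#\{\text{removable nodes of $\la$ left of }\mathfrak n\}\big).
\end{equation}
Only nodes of the relevant residue are counted. The operator $\e_i$ removes a node with coefficient $v^{b-a}$, where $a$ and $b$ count the addable and removable nodes of that residue to its right.

Leclerc and Thibon \cite{lt1} defined a canonical basis $\G_e(\ka)=\sum_\mu d^e_{\mu\ka}(v)\mu$ of $\F_e$. The vectors with $\ka$ $e$-restricted form the canonical basis of $\V_e$. We put $d^1_{\mu\ka}=\delta_{\mu\ka}$. We need the following facts.
\begin{itemize}
\item[(A1)]The polynomial $d^e_{\mu\ka}(v)$ has non-negative coefficients. It is zero unless $\mu\trianglerighteq\ka$ and $\mu,\ka$ have the same $e$-core \cite{lt1,vv}.
\item[(A2)]If $\ka$ is $e$-restricted, with $e$-weight $w$ and Mullineux image $\ka^*$ (taken for this $e$), then $d^e_{\mu'\ka^*}(v)=v^wd^e_{\mu\ka}(v^{-1})$ \cite[Theorem 7.2]{llt}.
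\item[(A3)]If $\ell(\mu)=\ell(\ka)$, then $d^e_{\mu\ka}$ is unchanged when the first columns of $\mu$ and $\ka$ are deleted \cite{cmt}.
\end{itemize}

Define symmetric functions $\chi_\ka$ by $s_\mu=\sum_\ka d^e_{\mu\ka}(1)\chi_\ka$. By \cite{vv}, $\chi_\ka$ is the character of the simple module $L(\ka)$ for the quantum general linear group at a primitive complex $e$th root of unity. We write $[f:\ka]$ for the coefficient of $\chi_\ka$ in $f$, and call $f$ a \emph{character} if all these coefficients are non-negative integers. Products of characters are characters, as are their restrictions to Levi subgroups. We use two more standard facts \cite[Chapters 3 and 4]{don}, writing $f^F=f(x_1^e,x_2^e,\dots)$.
\begin{itemize}
\item[(A4)]If $\ka$ is $e$-restricted, then $\chi_{\ka+e\nu}=\chi_\ka s_\nu^F$. This is Steinberg's tensor product theorem, which also holds for rational modules.
\item[(A5)]Write $\ka=(\eta,\theta)$, where $\eta$ consists of the first $j$ parts. The component of $\chi_\ka(x_1,\dots,x_j,y_1,y_2,\dots)$ of top degree in the $x$'s is $\chi_\eta(x)\chi_\theta(y)$.
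\end{itemize}

\subsection{The Fock space in type $A^{(2)}$}

A partition $\alpha$ is \emph{$h$-strict} if every repeated part is divisible by $h$. It is \emph{restricted} if in addition $\alpha_i-\alpha_{i+1}\ls h$ for all $i$, with strict inequality when $h\mid\alpha_i$. The Fock space $\check\F$ for $U_q(A^{(2)}_{2n})$ has the $h$-strict partitions as a basis. The submodule $\check\V$ generated by $\vn$ has a canonical basis $\cG(\beta)=\sum_\alpha\check d_{\alpha\beta}\alpha$, indexed by the restricted $\beta$ \cite{lt2}.

For $0\ls i\ls n$, the nodes of \emph{bar-residue} $i$ are those in columns congruent to $i+1$ or $-i$ modulo $h$. Such a node is called removable (or addable) if it belongs to a set of nodes of bar-residue $i$ which can be removed (or added) to give an $h$-strict partition. Suppose $\beta$ is obtained from $\alpha$ by adding $r$ nodes of bar-residue $i$. The coefficient of $\beta$ in $\cf_i^{(r)}\alpha$ is $Cq_i^E$, where $E$ is defined as in (\ref{exponent}) and $q_i$ is a power of $q$, with $q_0=q$. If $i\neq0$ then $C=1$. If $i=0$ then $C$ has a factor $1-t^b$ for each $a\gs1$ such that column $ah+1$ gains a node and column $ah$ does not, where $b$ is the multiplicity of $ah$ in $\alpha$ \cite[\S2.5]{fay}.

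\subsection{Reflections and bosons}\label{tools}

In either type, we call a vector \emph{invariant} if it lies in the submodule generated by $\vn$ and is fixed by the bar involution. Divided powers of Chevalley generators preserve invariance. Suppose an invariant vector has coefficients in $\mathbb Z[q]$ and is congruent modulo $q$ to an integer combination of restricted partitions. Then it equals the corresponding combination of canonical basis vectors.

\begin{lemma}\label{reflect}
Let $f$ be a lowering Chevalley generator in either type. Consider vectors on which the corresponding coroot has a given eigenvalue $N\gs0$, and nodes of the corresponding residue or bar-residue.
\begin{enumerate}
\item A vector $x$ is invariant if and only if $f^{(N)}x$ is invariant.
\item If $\alpha$ has no removable nodes, then $f^{(N)}\alpha$ is the partition $\alpha^+$ obtained by adding all its addable nodes. If $\beta$ also has no removable nodes and is restricted, then $\beta^+$ is restricted, and the canonical basis coefficients indexed by $(\alpha,\beta)$ and $(\alpha^+,\beta^+)$ are equal.
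\end{enumerate}
\end{lemma}

\begin{proof}
Write $\V$ for the submodule generated by $\vn$, and $G$ for its canonical basis. In any integrable module $f^{(N)}$ maps the $N$-eigenspace bijectively onto the $(-N)$-eigenspace. Applying this to the Fock space and to $\V$ gives (1).

The formula for $f^{(N)}\alpha$ follows from the rules above. Since $\beta$ has no removable nodes, $G(\beta)\notin f\V$. By Kashiwara's results on global bases \cite{kas}, $f^{(N)}G(\beta)$ is then congruent modulo $f^{N+1}\V$ to a canonical basis vector $G(\delta)$. The only removable nodes of $\alpha^+$ are the $N$ nodes just added. So $\alpha^+$ is not a term of any vector in $f^{N+1}\V$, and it is a term of $f^{(N)}\gamma$ only for $\gamma=\alpha$. Hence its coefficient in $G(\delta)$ is that of $\alpha$ in $G(\beta)$. Taking $\alpha=\beta$ shows that $\delta=\beta^+$.
\end{proof}

Both Fock spaces carry a boson $B$ which commutes with the Chevalley generators and kills $\vn$ \cite{kms,kmpy}. It therefore kills $\V_m$ and $\check\V$. On $\F_m$, it sums over all ways of moving a bead from a position $b$ to an empty position $b-m$, with coefficient $t^j$ when $j$ beads lie in between.

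On $\check\F$, we identify $\alpha$ with the wedge $u_{\alpha_1}\wedge u_{\alpha_2}\wedge\cdots$, which ends in the vacuum $u_0\wedge u_0\wedge\cdots$. Then $B\alpha$ is the sum of the wedges obtained by reducing one positive index by $h$. We need the following consequences of the relations in \cite[\S\S4, 5.3]{kmpy}, written with the indexing of \cite{lt2}:
\begin{equation}\label{wedge}
\begin{aligned}
u_a\wedge u_a&=0&&(h\nmid a),\\
u_a\wedge u_b&=t\,u_b\wedge u_a&&(0<b-a<h,\ h\nmid a+b),\\
u_a\wedge u_{a+h}&\in t\,u_{a+h}\wedge u_a+\operatorname{span}\{u_{a+h-i}\wedge u_{a+i}\mid1\ls i\ls n\}&&(h\mid a),\\
u_a\wedge u_0\wedge u_0\wedge\cdots&=0&&(a<0).
\end{aligned}
\end{equation}

\section{Comparing canonical bases: the main results}

Given $l\gs0$ and partitions $\si,\mu$, let $(\si|\mu)_l$ be the partition whose beta-set $\B_{l+1}$ is
\[
\{m(\si_i-i+1)\mid i\gs1\}\ \cup\ \{am+j+1\mid an+j\in\B_l(\mu),\ 0\ls j<n\}.
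\]
So runner $0$ of the $m$-runner abacus displays $\si$, and the other runners display $\mu$. A \emph{gap} is an empty position not on runner $0$. The first gap lies in row $\lfloor(l-\ell(\mu))/n\rfloor$. We say that $(\si,\mu)$ is \emph{$l$-separated} if
\[
l\gs n\si_1+\ell(\mu),
\]
that is, if there are no gaps before row $\si_1$.

A \emph{transversal} is a set $R=\{r_0<\dots<r_{n-1}\}\subset\{1,\dots,h-1\}$ containing one element from each pair $\{i,h-i\}$. The standard one is $R_0=\{1,\dots,n\}$. For $\ell(\mu)\ls l$, let $(\rho\|\mu)_l^R$ be the $h$-strict partition whose parts are the $h\rho_i$, together with $ah+r_j$ for each non-negative $an+j\in\B_l(\mu)$ with $0\ls j<n$. An $h$-strict partition has this form for some $R$ and $l$ unless it has two parts, not divisible by $h$, whose sum is divisible by $h$. Let $\cS_l^R$ be the span of all the $(\rho\|\mu)^R_l$, and define an injective linear map
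\[
\Theta:\cS_l^R\longrightarrow\F_m,\qquad(\rho\|\mu)_l^R\longmapsto\sum_\si K_{\si\rho}(t)\,(\si|\mu)_l.
\]

Three facts about restrictedness can be read off by comparing consecutive beads. Whether $(\pi\|\la)_l^R$ is restricted does not depend on $R$. If $\ell(\pi)\ls1$, it is restricted if and only if $(\pi|\la)_l$ is $m$-restricted. If $(\pi,\la)$ is $l$-separated, each of these two conditions is equivalent to $\la$ being $n$-restricted.

In this notation, the comparison theorem of Fayers reads as follows.

\begin{thm}[{\cite[Theorem 7.4]{fay}}]\label{fayers}
Suppose $\la$ is $n$-restricted and $l\gs n|\pi|+\ell(\la)$. Then $\cG((\pi\|\la)^{R_0}_l)$ lies in $\cS_l^{R_0}$, and $\Theta$ maps it to $\G_m((\pi|\la)_l)$.
\end{thm}

For $n$-restricted $\la$ put
\[
l_0(\pi,\la)=n\hk(\pi)+J_\la(\pi^\circ).
\]
When $\ell(\pi)\gs2$ this is the right-hand side of (\ref{new}). Now we can state our main result.

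\begin{thm}\label{main}
Suppose $\beta=(\pi\|\la)_l^R$ is restricted. The following are equivalent.
\begin{enumerate}
\item The vector $\cG(\beta)$ lies in $\cS_l^R$, the partition $(\pi|\la)_l$ is $m$-restricted, and
\[
\Theta(\cG(\beta))=\G_m((\pi|\la)_l).
\]
\item Either $\ell(\pi)\ls1$, or $\la$ is $n$-restricted and $l\gs l_0(\pi,\la)$.
\end{enumerate}
\end{thm}

Our second result gives the coefficients explicitly, and applies to many coefficients outside this range too.

\begin{thm}\label{formula}
Suppose $\la$ is $n$-restricted, and that $(\pi,\la)$ and $(\rho,\mu)$ are $l$-separated. Let $\alpha=(\rho\|\mu)^R_l$ and $\beta=(\pi\|\la)^R_l$. Then
\[
\check d_{\alpha\beta}=q^{2w(\mu)}\sum_{\si,\nu}K^{-1}_{\rho\si}(-q^2)\,c^\pi_{\si\nu}\,d^n_{\mu',\,\la^*+n\nu}(q^{-2}).
\]
If $l\gs l_0(\pi,\la)$, then every term of $\cG(\beta)$ is such an $\alpha$.
\end{thm}

\begin{eg}
Suppose $\ell(\pi)\gs2$. Then $l_0(\pi,\la)=n|\pi|+\ell(\la)$ if $\pi_3\ls1$, and $l_0(\pi,\la)$ is strictly smaller otherwise. For $\pi=(a^a)$ with $a\gs2$ and $\la=\vn$, Theorem~\ref{fayers} requires $l\gs a^2n$, while the exact condition is $l\gs4(a-1)n-a+2$.

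For $h=3$ and $\ell(\pi)\gs2$ the condition is $l\gs\pi_1+\pi_2+\ell(\pi)-2$. So the comparison holds for $\beta=(13,10,7,6^3,4,1)$, which does not satisfy (\ref{old}). It fails for $\beta=(3^3,1)$; indeed, \cite[Table 1]{lt2} shows that $\cG(3^3,1)$ has the term $(4,3,2,1)$.
\end{eg}

\section{The canonical basis in type $A^{(1)}$ for large $l$}

In this section we compute the type $A^{(1)}$ side of Theorem~\ref{fayers}. For $n$-restricted $\la$ define
\[
g^{\pi\la}_{\si\mu}=v^{w(\mu)}\sum_\nu c^\pi_{\si\nu}\,d^n_{\mu',\,\la^*+n\nu}(v^{-1}).
\]
By (A1) there is no cancellation in this sum. Up to conjugation, the partitions $\la^*+n\nu$ also appear in the extension of the Mullineux map used in combinatorial wall-crossing \cite{dy}.

\begin{propn}\label{stable}
Suppose $\la$ is $n$-restricted. If $l$ is sufficiently large in terms of $|\la|+n|\pi|$, then
\[
\G_m((\pi|\la)_l)=\sum_{\si,\mu}g^{\pi\la}_{\si\mu}\,(\si|\mu)_l.
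\]
\end{propn}

\begin{proof}
For $n=1$ this is the formula of Chuang--Tan and Leclerc--Miyachi \cite{ct,lm}, as stated in \cite[Theorem 8.1]{fay}. So assume $n\gs2$. Identify $(\si|\mu)_l$ with $s_\si\otimes\mu$. The partitions $(\si|\mu)_l$ with $|\mu|+n|\si|\ls|\la|+n|\pi|$ span a sum $W$ of weight spaces, and all our calculations take place in $W$.

\smallskip\noindent\emph{Step 1: skewing.}
By \cite[Propositions 6.1 and 6.2]{fay}, there are products $F_k$ of divided powers, with $F_0=1$, which for large $l$ act as
\[
F_k=\sum_{r=0}^ks_{(r)}\otimes\bar F_{k-r}.
\]
Here $\bar F_j$ is a linear operator raising degree by $nj$, and $\bar F_0=1$. Hence $[p_j^\perp\otimes1,F_k]=F_{k-j}$, which we read as $0$ if $j>k$.

For $n$-restricted $\xi$, the terms of $\G_m((\vn|\xi)_l)$ have length at most $l$, so they all have $\si=\vn$. Thus the invariant vector $F_{\tau_1}F_{\tau_2}\cdots\G_m((\vn|\xi)_l)$ equals $(s_{(\tau_1)}s_{(\tau_2)}\cdots\otimes1)\G_m((\vn|\xi)_l)$ plus terms of lower degree in the first factor. These vectors are therefore linearly independent as $\tau$ and $\xi$ vary. Counting $m$-restricted partitions shows that those in $W$ form a basis for $\V_m\cap W$.

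By the commutation relation, $p_j^\perp\otimes1$ sends each of these vectors to an invariant vector. So $s_\si^\perp\otimes1$ preserves invariance in $W$. Reducing modulo $q$, we obtain
\begin{equation}\label{skew}
(s_\si^\perp\otimes1)\G_m((\tau|\xi)_l)=\sum_\nu c^\tau_{\si\nu}\G_m((\nu|\xi)_l).
\end{equation}
It is now enough to prove the proposition, for all $\pi$ and $\la$, for the coefficients with $\si=\vn$.

\smallskip\noindent\emph{Step 2: the coefficients with $\si=\vn$.}
Let $\ka=\la^*+n\pi$ and $\gamma=(\vn|\ka')_l$. Runner $0$ of $\gamma$ has no beads after position $0$, so $\gamma'$ is $m$-restricted. Let $\delta$ be its image under the $m$-Mullineux map. The runner removal theorem of James and Mathas \cite[Theorem 4.5]{jm} says, in our conventions, that $d^m_{(\vn|\mu)_l',\gamma'}=d^n_{\mu'\ka}$ when $\mu$ and $\ka'$ have length at most $l$. So (A2) gives
\[
d^m_{(\vn|\mu)_l,\delta}(v)=v^{w(\mu)}d^n_{\mu'\ka}(v^{-1})=g^{\pi\la}_{\vn\mu}.
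\]
It remains to show that $\delta=(\pi|\la)_l$.

Specialise to $q=1$, and put $x_\si=\sum_\mu d^m_{(\si|\mu)_l,\delta}(1)s_{\mu'}$ and $x=\sum_\si s_\si\otimes x_\si$. When partitions are identified with Schur functions, $\G_m(\delta)$ is killed at $q=1$ by every $p_{mj}^\perp$. We compute this operator by the Murnaghan--Nakayama rule. Because $l$ is large, a bead moving $j$ rows along runner $0$ passes $nj$ beads on the other runners, while a bead moving along another runner passes no bead on runner $0$. Conjugating partitions multiplies $p_{nj}$ by $(-1)^{nj-1}$. So $(p_j^\perp\otimes1)x=(1\otimes p_{nj}^\perp)x$ for all $j$, and hence
\[
x_\si=(s_\si^F)^\perp x_\vn,
\]
where $F$ and $\chi$ are taken with $e=n$.

Let $(\chi_\eta^\vee)$ be the basis dual to $(\chi_\eta)$. Then $x_\vn=\chi^\vee_\ka$, and (A4) gives $x_\si=\sum_\nu c^\pi_{\si\nu}\chi^\vee_{\la^*+n\nu}$. By (A2), the component of $\G_m(\delta)$ of top degree in the first factor is therefore $s_\pi\otimes\G_n(\la)$ at $q=1$. On the other hand, if $\delta=(\tau|\xi)_l$, then (\ref{skew}) shows that this component is $(s_\tau\otimes1)\G_m((\vn|\xi)_l)$. So $\tau=\pi$, and comparing least dominant terms gives $\xi=\la$.
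\end{proof}

\section{First rows of Weyl modules}

Our next aim is to locate the first gaps of the terms in Proposition~\ref{stable}. Let
\[
M(\la,\nu)=\{\ell(\mu)\mid g^{\nu\la}_{\vn\mu}\neq0\}=\{\xi_1\mid d^n_{\xi,\,\la^*+n\nu}\neq0\}.
\]
This is the set of first row lengths of the Weyl modules with $L(\la^*+n\nu)$ as a composition factor.

\begin{propn}\label{rows}
If $\la$ is $n$-restricted, then $\ell(\la)+n\nu_1\in M(\la,\nu)$ and $\max M(\la,\nu)=J_\la(\nu)$.
\end{propn}

\begin{proof}
The case $n=1$ is trivial, so assume $n\gs2$. We take $e=n$ except where stated. By (A1) and (A2), the largest element of $M(\la,\vn)$ is $\ell(\la)$, and it is attained at $\xi=\la'$. So we may assume $\nu\neq\vn$.

\smallskip\noindent\emph{Step 1: the first statement.}
We work with rational modules for a quantum general linear group of large rank. Let $\nabla(\xi)$ be the dual Weyl module, with character $s_\xi$ and simple socle $L(\xi)$. The module $\nabla(\la')\otimes L(n\nu)$ has highest weight $\la'+n\nu$, so it has a homomorphism to $\nabla(\la'+n\nu)$ which is non-zero on that weight space. The adjoint homomorphism
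\[
\nabla(\la')\longrightarrow\nabla(\la'+n\nu)\otimes L(n\nu)^*
\]
is non-zero on the socle, so it is injective.

Since $L(\la^*)$ is a composition factor of $\nabla(\la')$, it is a composition factor of $L(\eta+n\tau)\otimes L(n\nu)^*$ for some composition factor $L(\eta+n\tau)$ of $\nabla(\la'+n\nu)$, where $\eta$ is $n$-restricted. By Steinberg's theorem this tensor product is $L(\eta)\otimes(V_\tau\otimes V_\nu^*)^F$, where $V_\tau$ and $V_\nu$ are simple modules for the complex general linear group. This forces $\eta=\la^*$, and then $\tau=\nu$ by Schur's lemma. So $d^n_{\la'+n\nu,\,\la^*+n\nu}\neq0$, as required.

\smallskip\noindent\emph{Step 2: the upper bound.}
Fix $k\gs1$. We show by induction on $r=\ell(\la^{[k-1]})$ that
\[
\max M(\la,\nu)\ls n\nu_1+(n-1)(k-1)+r\qquad\text{for all $\nu$ with }\ell(\nu)\ls k.
\]

Suppose $r=0$, so that $\ell(\la^*)<k$. Let $\varrho=(n-1)(k-1,k-2,\dots,1)$. This is an $n$-core, and $\varrho-\la^*$ is a partition. The partitions of length at most $k$ with this core are the $\varrho+n\tau$ with $\ell(\tau)\ls k$, and in $k$ variables
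\[
s_{\varrho+n\tau}=s_\varrho s_\tau^F=\chi_{\varrho+n\tau}.
\]
So $\chi_{\varrho+n\nu}$ occurs in no Schur function except $s_{\varrho+n\nu}$. Now if $[s_\xi:\la^*+n\nu]>0$, then adding highest weights gives $[s_\xi s_{\varrho-\la^*}:\varrho+n\nu]>0$. Hence $\xi\subseteq\varrho+n\nu$, which gives the bound.

Suppose $r>0$, and write $\gamma^-$ for a partition $\gamma$ with its first part deleted. Xu's algorithm works upwards from the last row, so $\ell((\la^-)^{[k-1]})=r-1$. Suppose $g^{\nu\la}_{\vn\mu}\neq0$ and take $l$ large. By Proposition~\ref{stable}, $\gamma=(\vn|\mu)_l$ is a term of $\G_m((\nu|\la)_l)$. Apply (A5), with $e=m$ and $j=1$, and the branching rule for Schur functions. They show that the canonical basis vector labelled by $(\nu|\la)_l^-=(\nu|\la^-)_{l-1}$ has a term $(\si|\zeta)_{l-1}$ obtained from $\gamma$ by removing a horizontal strip.

This term contains $\gamma^-=(\vn|\mu^-)_{l-1}$. As $l$ is large, comparing the last beads gives $\zeta\supseteq\mu^-$, so $\ell(\mu)\ls\ell(\zeta)+1$. By Proposition~\ref{stable}, $\ell(\zeta)\in M(\la^-,\tau)$ for some $\tau\subseteq\nu$, and the inductive hypothesis applies.

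\smallskip\noindent\emph{Step 3: the lower bound.}
We use truncated symmetric powers, as in \cite{dg}. Define $T_j$ by
\[
\sum_jT_jz^j=\prod_i(1+x_iz+\dots+x_i^{n-1}z^{n-1}).
\]
Then $T_j$ is the character of the $j$th truncated symmetric power, and $s_{(j)}=\sum_iT_{j-ni}s_{(i)}^F$.

Let $k=\ell(\nu)$, and write $\la^*=(\eta,\theta)$, where $\eta$ consists of the first $k-1$ parts. Then $\theta^*=\la^{[k-1]}$; let $r$ be its length. Define $\zeta$ by $\zeta^*=\theta^*-(1^r)$. Lemma~\ref{xulem} gives $\zeta_1\ls\theta_1+1$, and highest weights give $[s_{(1^r)}\chi_{\zeta^*}:\theta^*]=1$.

By (A4), the $\chi_\ka$ with $\ka$ not $n$-restricted span an ideal. Modulo this ideal $s_{(r)}\equiv T_r$, and by (A2) the automorphism $s_\xi\mapsto s_{\xi'}$ preserves the ideal and interchanges $\chi_\ka$ and $\chi_{\ka^*}$ modulo it, for $n$-restricted $\ka$. Therefore $[T_r\chi_\zeta:\theta]=1$.

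Since $\zeta_1\ls\theta_1+1$, the sequence $\omega=(\eta+(1^{k-1}),\zeta)$ is a partition. Put $j=(n-1)(k-1)+r$. By (A5), the component of $T_j\chi_\omega$ of top degree in the first $k-1$ variables is
\[
\chi_{\eta+(n^{k-1})}(x)\,T_r(y)\chi_\zeta(y),
\]
and by (A5) again $[T_j\chi_\omega:\la^*+(n^{k-1})]>0$.

Choose $\tau$ so that $s_\nu$ occurs in $s_{(1^{k-1})}s_{(\nu_1)}s_\tau$. By (A4), $\chi_{\la^*+n\nu}$ occurs in $T_js_{(\nu_1)}^F\chi_\omega s_\tau^F$, and so it occurs in $s_{(j+n\nu_1)}s_\omega s_{n\tau}$. Every Schur function $s_\xi$ in this last product has $\xi_1\gs j+n\nu_1=J_\la(\nu)$.
\end{proof}

We draw two consequences, one for each half of Theorem~\ref{main}.

\begin{lemma}\label{upper}
If $g^{\pi\la}_{\si\mu}\neq0$, then $n\hk(\si)+\ell(\mu)\ls l_0(\pi,\la)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{rows} there is $\nu$ with $c^\pi_{\si\nu}\neq0$ and $\ell(\mu)\ls J_\la(\nu)$. Let $\bar\si$ be the union of the first row and first column of $\si$. Since $\bar\si\subseteq\si$, there is $\bar\nu\supseteq\nu$ with $c^\pi_{\bar\si\bar\nu}\neq0$. Then $\bar\nu$ is obtained from $\pi$ by removing a vertical strip and a horizontal strip, so $\bar\nu\supseteq\pi^\circ$. Also $|\bar\nu|-|\pi^\circ|=\hk(\pi)-\hk(\si)$. Now (\ref{step}) gives
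\[
\ell(\mu)\ls J_\la(\bar\nu)\ls J_\la(\pi^\circ)+n(\hk(\pi)-\hk(\si)).\qedhere
\]
\end{proof}

\begin{lemma}\label{witness}
Suppose $\ell(\pi)\gs2$, $\la$ is $n$-restricted and $n(\pi_1+1)+\ell(\la)\ls l<l_0(\pi,\la)$. Then there are a hook $\si$ with $\ell(\si)\gs2$ and a partition $\mu$ such that
\[
g^{\pi\la}_{\si\mu}\neq0\qquad\text{and}\qquad l<n|\si|+\ell(\mu)\ls l+n.
\]
\end{lemma}

\begin{proof}
Put $k=\ell(\pi)$ and $H=\hk(\pi)$. For $2\ls s\ls k$, let $\si^s=(1^s)$, and obtain $\nu^s$ by reducing each of the last $s$ non-zero parts of $\pi$ by $1$. The skew shape $\nu^k/\pi^\circ$ is a horizontal strip of size $H-k$. Removing its nodes one at a time gives partitions $\nu^k\supset\dots\supset\nu^H=\pi^\circ$. For $k<s\ls H$, let $\si^s=(s-k+1,1^{k-1})$.

The Pieri rules give $c^\pi_{\si^s\nu^s}\neq0$ for every $s$. (For $s>k$, the other constituent of $s_{(1^k)}s_{(s-k)}$ has length $k+1$, so it is not contained in $\pi$.) By Proposition~\ref{rows}, both
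\[
C_s=ns+n\nu^s_1+\ell(\la)\qquad\text{and}\qquad A_s=ns+J_\la(\nu^s)
\]
are values of $n|\si^s|+\ell(\mu)$ with $g^{\pi\la}_{\si^s\mu}\neq0$. Each of these sequences increases by at most $n$ at each step. So it suffices to show that one of them begins at or below $l+n$ and ends above $l$.

We have $C_2\ls n(\pi_1+2)+\ell(\la)\ls l+n$, so we are done if $C_H>l$. Otherwise $C_H\ls l<l_0(\pi,\la)=A_H$. This forces $\pi^\circ\neq\vn$, and so $l\gs C_H\gs n(\pi_1+k)+\ell(\la)$. Hence
\[
A_2\ls2n+n\pi_1+n(k-1)+\ell(\la)\ls l+n.\qedhere
\]
\end{proof}

\section{Comparing canonical bases: sufficiency}

\subsection{Changing $R$ and $l$}

We begin by showing that the choice of transversal is immaterial.

\begin{lemma}\label{changeR}
Fix $l$ and scalars $y_{\rho\mu}$. Whether $\sum y_{\rho\mu}(\rho\|\mu)_l^R$ is invariant does not depend on $R$. Nor does the coefficient of $(\rho\|\mu)^R_l$ in $\cG((\pi\|\la)_l^R)$.
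\end{lemma}

\begin{proof}
If $R\neq R_0$, there is $1\ls j\ls h-2$ with $j\notin R$ and $j+1\in R$. Form a transversal $R'$ by replacing $j+1$ with $j$ and $h-j$ with $h-j-1$; if $j=n$ these are the same replacement. Let $i=\min(j,h-1-j)$. Then $(\rho\|\mu)_l^{R'}$ has no removable nodes of bar-residue $i$, and adding all the addable ones gives $(\rho\|\mu)_l^R$. Now apply Lemma~\ref{reflect} in each weight space, and use induction on the sum of the elements of $R$.
\end{proof}

To change $l$ we use the transversal $R_1=\{2,\dots,n\}\cup\{h-1\}$.

\begin{lemma}\label{changel}
Suppose $(\rho,\mu)$ is $l$-separated.
\begin{enumerate}
\item The partition $(\rho|\mu)_l$ has no removable nodes for $\f_n$, and adding all the addable ones gives $(\rho|\mu)_{l+1}$.
\item The partition $(\rho\|\mu)^{R_1}_l$ has no removable nodes for $\cf_0$, and adding all the addable ones gives $(\rho\|\mu)^{R_0}_{l+1}$.
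\end{enumerate}
\end{lemma}

\begin{proof}
In (1), every bead in a position $am$ is preceded by a bead in position $am-1$. So adding all the addable nodes interchanges the contents of these two positions for every $a$. After shifting all positions by $1$, runner $0$ is as before, and the other runners display $\B_l(\mu)+1=\B_{l+1}(\mu)$.

In (2), no part is congruent to $1$ modulo $h$, and whenever $ah>0$ is a part, so is $ah-1$. So there are no removable nodes. Adding all the addable nodes replaces each part $ah-1$ with $ah+1$, creates a part $1$, and preserves the multiplicity of each positive multiple of $h$.
\end{proof}

\begin{propn}\label{separated}
Suppose $\la$ is $n$-restricted and $(\pi,\la)$ is $l$-separated. Put $\check g^{\pi\la}_{\rho\mu}=\sum_\si K^{-1}_{\rho\si}(t)g^{\pi\la}_{\si\mu}$.
\begin{enumerate}
\item If $(\rho,\mu)$ is $l$-separated, then the coefficient of $(\rho|\mu)_l$ in $\G_m((\pi|\la)_l)$ is $g^{\pi\la}_{\rho\mu}$, and the coefficient of $(\rho\|\mu)^R_l$ in $\cG((\pi\|\la)^R_l)$ is $\check g^{\pi\la}_{\rho\mu}$.
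\item If $l\gs l_0(\pi,\la)$, then
\[
\G_m((\pi|\la)_l)=\sum_{\rho,\mu}g^{\pi\la}_{\rho\mu}(\rho|\mu)_l,\qquad\cG((\pi\|\la)_l^R)=\sum_{\rho,\mu}\check g^{\pi\la}_{\rho\mu}(\rho\|\mu)^R_l,
\]
and only $l$-separated pairs contribute to these sums.
\end{enumerate}
\end{propn}

\begin{proof}
For large $l$ the two formul\ae{} in (2) hold by Proposition~\ref{stable}, Theorem~\ref{fayers} and Lemma~\ref{changeR}. By Lemmas~\ref{reflect}(2), \ref{changeR} and \ref{changel}, the coefficients in (1) do not change when $l$ increases by $1$. This proves (1).

If $l\gs l_0(\pi,\la)$, then Lemmas~\ref{kostka} and \ref{upper} show that only $l$-separated pairs contribute to the sums. By Lemmas~\ref{reflect}(1), \ref{changeR} and \ref{changel}, each sum is invariant if the corresponding sum for $l+1$ is invariant. So both are invariant, by downward induction on $l$. Reducing modulo $q$ identifies them with the canonical basis vectors.
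\end{proof}

Proposition~\ref{separated} contains Theorem~\ref{formula}. It also proves statement (1) of Theorem~\ref{main} when $\la$ is $n$-restricted and $l\gs l_0(\pi,\la)$, because $l_0(\pi,\la)\gs n\pi_1+\ell(\la)$.

\subsection{At most one part divisible by $h$}

When $\ell(\pi)\ls1$ the label need not be separated, so a further calculation is required.

\begin{propn}\label{onepart}
Statement (1) of Theorem~\ref{main} holds whenever $\ell(\pi)\ls1$.
\end{propn}

\begin{proof}
Let $W_l$ be the span of the $(\rho|\mu)_l$ with $\ell(\rho)\ls1$ and $\ell(\mu)\ls l$. For these pairs $\Theta$ simply sends $(\rho\|\mu)^R_l$ to $(\rho|\mu)_l$. Take such a pair, and put $\gamma=(\rho|\mu)_l$ and $\alpha=(\rho\|\mu)_l^{R_1}$. Let $c-1$ be the number of beads of $\gamma$ on runner $n$ in non-negative rows. Then the coroots for $\f_n$ and $\cf_0$ have eigenvalues $c-1$ on $\gamma$ and $2c-1$ on $\alpha$, respectively. We claim that $\cf_0^{(2c-1)}\alpha\in\cS^{R_0}_{l+1}$ and
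\begin{equation}\label{rankone}
\Theta\big(\cf_0^{(2c-1)}\alpha\big)=\big(\f_n^{(c-1)}+\e_n\f_n^{(c+1)}\e_n\big)\gamma\in W_{l+1}.
\end{equation}

If $\rho=\vn$, or if $\rho=(a)$ and position $am-1$ is occupied, then neither partition has a removable node for these generators. The proof of Lemma~\ref{changel} then shows that both sides equal $(\rho|\mu)_{l+1}$.

Otherwise, let $0=a_0<a_1<\dots<a_c$ be the integers $a$ for which exactly one of the positions $am-1$, $am$ is occupied. Then $\rho=(a_j)$ for some $j\gs1$. For $0\ls i\ls c$, obtain $\gamma_i$ from $\gamma$ by placing the bead of the $i$th pair in the earlier position, and the bead of every other pair in the later position. Each $\gamma_i$ lies in $W_{l+1}$, and the rules for $\e_n$ and $\f_n$ give
\[
\f_n^{(c-1)}\gamma=\sum_{i<j}v^{j-i-1}\gamma_i+\sum_{i>j}v^{j-i+1}\gamma_i,\qquad\e_n\f_n^{(c+1)}\e_n\gamma=\sum_iv^{j-i}\gamma_i.
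\]

In $\alpha$, the addable and removable nodes of bar-residue $0$ lie in columns
\[
1,\ a_1h,\ a_1h+1,\ \dots,\ a_ch,\ a_ch+1,
\]
and only the one in column $a_jh$ is removable. So the terms of $\cf_0^{(2c-1)}\alpha$ are $\alpha_0,\dots,\alpha_c$, where $\alpha_i$ is obtained by adding every addable node except the one in column $a_ih+1$. We have $\Theta(\alpha_i)=\gamma_i$. The exponent (\ref{exponent}) for $\alpha_i$ is $2(j-i-1)$ if $i<j$, and $2(j-i)$ if $i\gs j$. The factor $C$ is $1+v$ if $i\neq j$, and $1$ if $i=j$. Hence
\[
\cf_0^{(2c-1)}\alpha=\sum_{i<j}(1+v)v^{j-i-1}\alpha_i+\alpha_j+\sum_{i>j}(1+v)v^{j-i}\alpha_i,
\]
which proves (\ref{rankone}).

Now we show that if $x\in W_l$ is an invariant weight vector, then $\Theta^{-1}x$ is invariant. The quantity $|\mu|+n|\rho|$ is the same for all terms of $x$, and it is preserved in (\ref{rankone}). So we can fix it and use downward induction on $l$.

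By (A1), $x$ is a combination, with bar-invariant coefficients, of canonical basis vectors whose labels lie in $W_l$. So for large $l$ the assertion follows from Theorem~\ref{fayers}. For the inductive step, $(\f_n^{(c-1)}+\e_n\f_n^{(c+1)}\e_n)x$ is an invariant weight vector in $W_{l+1}$. By (\ref{rankone}) and the inductive hypothesis, $\cf_0^{(2c-1)}\Theta^{-1}x$ is invariant, where $\Theta^{-1}x$ is taken in $\cS_l^{R_1}$. Lemmas~\ref{reflect}(1) and \ref{changeR} complete the step.

Finally, $\G_m((\pi|\la)_l)$ lies in $W_l$ by (A1). Its preimage under $\Theta$ is invariant and congruent to $\beta$ modulo $q$, so it equals $\cG(\beta)$.
\end{proof}

\section{Comparing canonical bases: necessity}

In this section we find two obstructions to the comparison. The first concerns type $A^{(1)}$ alone.

\begin{propn}\label{firstobs}
Suppose $\ell(\pi)\gs2$, $(\pi|\la)_l$ is $m$-restricted, and no term of $G=\G_m((\pi|\la)_l)$ has a gap in a negative row. Then $l\gs n(\pi_1+1)+\ell(\la)$.
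\end{propn}

\begin{proof}
The first empty position of $(\pi|\la)_l$ is $z=(1-\ell(\pi))m$, which lies in a negative row. Let $Z$ be the span of the partitions whose beta-set $\B_{l+1}$ contains every integer less than $z$. Define a linear map $T$ on $Z$ which puts a bead in position $z$ if that position is empty, and gives $0$ otherwise. Thus $T$ deletes the first column of each partition of greatest length in $Z$, and kills the shorter partitions. By (A1) and (A3), $\V_m\cap Z$ is spanned by canonical basis vectors, and $T$ sends each of them to a canonical basis vector of $\V_m$ or to $0$. So $T$ preserves invariance.

Take $1\ls i\ls n$ and put $x=\f_1\f_2\cdots\f_{i-1}G\in Z$. Every term of $x$ has a bead in position $z+1$. If position $z$ is empty, this bead gives a removable node for $\f_0$ to the left of all the addable nodes, and $T$ destroys that removable node. Therefore
\[
T\f_0x=v^{-1}\f_0Tx.
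\]
Both $T\f_0x$ and $\f_0Tx$ are invariant, so both are zero. Since $T$ commutes with $\f_1,\dots,\f_{n-1}$, we obtain $\f_0\f_1\cdots\f_{i-1}TG=0$. By positivity there is no cancellation in this expression. So no term of $TG$ has a row with beads on runners $0,\dots,i-1$ and a gap on runner $i$. As $i$ is arbitrary, no term of $TG$ has a gap in the same row as a bead on runner $0$.

Suppose some term $\gamma$ of $TG$ has a bead in row $a$ of runner $0$ and a gap in a row $b<a$. Among all terms, choose $\gamma,a,b$ with $a-b$ as small as possible, and subject to this with $b$ as large as possible. Then row $b+1$ of $\gamma$ has no gaps. Move a bead from that row along its runner into the chosen gap, giving a partition $\delta$.

Suppose $\gamma^\dagger$ is a term of $TG$ such that $\delta$ is a term of $B\gamma^\dagger$. Then $\gamma^\dagger$ is obtained from $\delta$ by moving one bead to the next row. By the minimality of $a-b$ and the previous paragraph, this move must either fill the gap in row $b+1$ or move the bead in row $a$ of runner $0$. The second possibility contradicts the maximality of $b$. So $\gamma^\dagger=\gamma$, and $\delta$ is a term of $BTG$. This is impossible, because $B$ kills $\V_m$.

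So in every term of $TG$, each gap lies in a later row than every bead on runner $0$. In particular, $(\pi|\la)_l$ has no gaps in rows up to and including $\pi_1$.
\end{proof}

The second obstruction comes from comparing the two bosons.

\begin{propn}\label{secondobs}
Suppose $y\in\cS_l^{R_0}$, and that $By=0$ and $B\Theta(y)=0$. Write $\Theta(y)=\sum x_{\si\mu}(\si|\mu)_l$. If $a\gs1$ and $\lfloor(l-\ell(\mu))/n\rfloor=a$, then
\[
\sum_{j=1}^av^jx_{(a+1-j,1^j),\mu}=0.
\]
\end{propn}

\begin{proof}
Put $x_\mu=\sum_\si x_{\si\mu}s_\si$, so that the coefficient of $(\rho\|\mu)_l^{R_0}$ in $y$ is $\langle x_\mu,P_\rho\rangle$. Let $D_a=P_{(a)}-s_{(a)}$. By (\ref{hl}), we must show that $\langle x_\mu,D_{a+1}\rangle=0$.

Display $\B_l(\mu)$ on $n$ runners. Its first empty position is in row $a$; let $b<n$ be the number of beads in that row. Let $X$ be the set of partitions $\xi$ obtained from $\mu$ by moving one bead along its runner to the next row, and let $j(\xi)$ be the number of beads passed. Let $X'\subseteq X$ consist of those $\xi$ for which the bead moves from row $a-1$ to row $a$. Each $\xi\in X'$ has its first empty position in row $a-1$. For $f$ of degree $a$ and $g$ of degree $a+1$, put
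\begin{align*}
U(f)&=t^n\langle x_\mu,p_1f\rangle+\sum_{\xi\in X}t^{j(\xi)}\langle x_\xi,f\rangle,\\
V(f,g)&=(t^b-t^n)\langle x_\mu,g\rangle+(t-1)\sum_{\xi\in X'}t^{j(\xi)}\langle x_\xi,f\rangle.
\end{align*}

First take $|\si|=a$, and consider the coefficient of $(\si|\mu)_l$ in $B\Theta(y)$. A contributing move on runner $0$ passes $n$ beads, unless it goes from row $a+1$ to row $a$, when it passes $b$ beads. A contributing move on another runner passes a bead on runner $0$ only when $\si=(a)$ and $\xi\in X'$. So
\[
U(s_\si)+\delta_{\si,(a)}V(s_{(a)},s_{(a+1)})=0.
\]
Multiplying by $K^{-1}_{(a)\si}(t)$ and summing over $\si$ gives
\begin{equation}\label{rel1}
U(P_{(a)})+V(s_{(a)},s_{(a+1)})=0.
\end{equation}

Next consider the coefficient of $((a)\|\mu)^{R_0}_l$ in $By$, using (\ref{wedge}). When the third relation is used, its extra terms are straightened by the first two relations. The results have a part congruent to one of $n+1,\dots,h-1$, so they do not contribute. The contributions therefore come from $((a+1)\|\mu)^{R_0}_l$ with coefficient $t^b$, from $((a,1)\|\mu)^{R_0}_l$ with coefficient $(1+\delta_{a1}t)t^n$, and from $((a)\|\xi)^{R_0}_l$ for $\xi\in X$. The last has coefficient $t^{j(\xi)+1}$ if $\xi\in X'$, and $t^{j(\xi)}$ otherwise. Using (\ref{hl}), we obtain
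\begin{equation}\label{rel2}
U(P_{(a)})+V(P_{(a)},P_{(a+1)})=0.
\end{equation}

Subtracting (\ref{rel1}) from (\ref{rel2}) gives
\[
(t^b-t^n)\langle x_\mu,D_{a+1}\rangle=(1-t)\sum_{\xi\in X'}t^{j(\xi)}\langle x_\xi,D_a\rangle.
\]
Since $b<n$ and $D_1=0$, the result follows by induction on $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{separated} and \ref{onepart} show that (2) implies (1).

Conversely, assume (1) holds and $\ell(\pi)\gs2$. By Lemma~\ref{changeR} we may take $R=R_0$. No term of a vector in the image of $\Theta$ has a gap in a negative row, so Proposition~\ref{firstobs} gives $l\gs n(\pi_1+1)+\ell(\la)$. In particular $(\pi,\la)$ is $l$-separated, and so $\la$ is $n$-restricted.

Suppose $l<l_0(\pi,\la)$. Take $\si$ and $\mu$ from Lemma~\ref{witness}, and put $a=|\si|-1$. Then
\[
\lfloor(l-\ell(\mu))/n\rfloor=a\gs\si_1,
\]
so $(\si,\mu)$ is $l$-separated. Apply Proposition~\ref{secondobs} to $y=\cG(\beta)$. By (A1), every summand in its conclusion is a polynomial with non-negative coefficients. By Proposition~\ref{separated}(1), the summand corresponding to $\si$ is a power of $v$ times $g^{\pi\la}_{\si\mu}$, which is non-zero. This is a contradiction, so $l\gs l_0(\pi,\la)$.
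\end{proof}

\begin{rmk}
When condition (2) of Theorem~\ref{main} fails, we have shown that $\cG(\beta)$ is not the preimage of a canonical basis vector of $\V_m$ under $\Theta$. We have not proved the stronger statement that $\cG(\beta)$ then always has a term outside $\cS_l^R$, as it does for $\beta=(3^3,1)$.
\end{rmk}

\begin{thebibliography}{KMPY}\small

\bibitem[BK]{bk}J.~Brundan \& J.~Kujawa, A new proof of the Mullineux conjecture, \emph{J.~Algebraic Combin.} \textbf{18} (2003), 13--39.

\bibitem[CMT]{cmt}J.~Chuang, H.~Miyachi \& K.~M.~Tan, Row and column removal in the $q$-deformed Fock space, \emph{J.~Algebra} \textbf{254} (2002), 84--91.

\bibitem[CT]{ct}J.~Chuang \& K.~M.~Tan, Some canonical basis vectors in the basic $U_q(\widehat{\mathfrak{sl}}_n)$-module, \emph{J.~Algebra} \textbf{248} (2002), 765--779.

\bibitem[DY]{dy}P.~Dimakis \& G.~Yue, Combinatorial wall-crossing and the Mullineux involution, \emph{J.~Algebraic Combin.} \textbf{50} (2019), 49--72.

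\bibitem[D]{don}S.~Donkin, \emph{The $q$-Schur algebra}, London Math.\ Soc.\ Lecture Note Series \textbf{253}, Cambridge University Press, 1998.

\bibitem[DG]{dg}S.~Donkin \& H.~Geranios, Composition factors of tensor products of truncated symmetric powers, arXiv:1704.02413.

\bibitem[F]{fay}M.~Fayers, Comparing Fock spaces in types $A^{(1)}$ and $A^{(2)}$, \emph{Algebr.\ Comb.} \textbf{6} (2023), 1347--1381. Results are numbered as in arXiv:2207.01879.

\bibitem[FKM]{fkm}M.~Fayers, A.~Kleshchev \& L.~Morotti, Decomposition numbers for abelian defect RoCK blocks of double covers of symmetric groups, \emph{J.~London Math.\ Soc.} \textbf{109} (2024), no.~2.

\bibitem[JLM]{jlm}G.~James, S.~Lyle \& A.~Mathas, Rouquier blocks, \emph{Math.\ Z.} \textbf{252} (2006), 511--531.

\bibitem[JM]{jm}G.~James \& A.~Mathas, Equating decomposition numbers for different primes, \emph{J.~Algebra} \textbf{258} (2002), 599--614.

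\bibitem[K]{kas}M.~Kashiwara, Global crystal bases of quantum groups, \emph{Duke Math.\ J.} \textbf{69} (1993), 455--485.

\bibitem[KMPY]{kmpy}M.~Kashiwara, T.~Miwa, J.-U.~H.~Petersen \& C.~M.~Yung, Perfect crystals and $q$-deformed Fock spaces, \emph{Selecta Math.} \textbf{2} (1996), 415--499.

\bibitem[KMS]{kms}M.~Kashiwara, T.~Miwa \& E.~Stern, Decomposition of $q$-deformed Fock spaces, \emph{Selecta Math.} \textbf{1} (1995), 787--805.

\bibitem[LLT]{llt}A.~Lascoux, B.~Leclerc \& J.-Y.~Thibon, Hecke algebras at roots of unity and crystal bases of quantum affine algebras, \emph{Comm.\ Math.\ Phys.} \textbf{181} (1996), 205--263.

\bibitem[LM]{lm}B.~Leclerc \& H.~Miyachi, Some closed formulas for canonical bases of Fock spaces, \emph{Represent.\ Theory} \textbf{6} (2002), 290--312.

\bibitem[LT1]{lt1}B.~Leclerc \& J.-Y.~Thibon, Canonical bases of $q$-deformed Fock spaces, \emph{Internat.\ Math.\ Res.\ Notices} (1996), 447--456.

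\bibitem[LT2]{lt2}B.~Leclerc \& J.-Y.~Thibon, $q$-deformed Fock spaces and modular representations of spin symmetric groups, \emph{J.~Phys.~A} \textbf{30} (1997), 6163--6176.

\bibitem[M]{macd}I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd edition, Oxford University Press, 1995.

\bibitem[S]{sco}J.~Scopes, Cartan matrices and Morita equivalence for blocks of the symmetric groups, \emph{J.~Algebra} \textbf{142} (1991), 441--455.

\bibitem[T]{tan}K.~M.~Tan, Beyond Rouquier partitions, \emph{J.~Algebra} \textbf{321} (2009), 248--263.

\bibitem[VV]{vv}M.~Varagnolo \& E.~Vasserot, On the decomposition matrices of the quantized Schur algebra, \emph{Duke Math.\ J.} \textbf{100} (1999), 267--297.

\bibitem[X]{xu}M.~Xu, On Mullineux' conjecture in the representation theory of symmetric groups, \emph{Comm.\ Algebra} \textbf{25} (1997), 1797--1803.

\end{thebibliography}

\end{document}
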